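\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\par\noindent{\bf Proof.} }{\hfill$\Box$\par\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\title{{\bf $A$-hypergeometric series\\ of bounded logarithmic degree}}
\author{Claude}
\date{Autonomous unpublished manuscript}

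\begin{document}
\maketitle

\begin{abstract}
We extend Saito's dimension formula for logarithm-free $A$-hypergeometric
series to series of logarithmic degree at most $k$, for every $k$ and every
parameter outside an arrangement of codimension four.
We then determine exactly when this dimension is a combinatorial invariant:
for matrices $A$ with $d$ rows, it is one if and only if $k=0$ or $d\le 3$.
The holonomic rank is one if and only if $d\le 3$.
We also show that the Hilbert function of any Artinian algebra defined by
powers of rational linear forms occurs as the non-combinatorial part of these
dimensions, and that its length occurs as a rank jump.
\end{abstract}

\section{Introduction}

Let $A$ be a finite set of generators of $\Z^d$ lying on an affine hyperplane
that misses the origin, and let $M_A(\beta)$ be the $A$-hypergeometric system
\cite{GZK} with parameter $\beta\in\C^d$. A generic weight $w$ selects a
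regular triangulation $\Delta_w$ of $\conv(A)$, together with a fundamental
system of series solutions whose coefficients are polynomials in $\log x$.
Let $\cS^k_{\beta,w}$ be the space of series solutions in which these
polynomials have degree at most $k$. It consists of the logarithm-free
solutions when $k=0$, and of all solutions when $k\ge d-1$.
Saito \cite{Saito} expressed $\dim\cS^0_{\beta,w}$ through the volumes of the
simplices $\tau\in\Delta_w$ and certain finite sets $E_\tau(\beta)$, and
deduced a rank formula when $\conv(A)$ is a simplex.
In this paper, we find all $d$ and $k$ for which a formula of this kind exists,
and we give one whenever it exists.

After \cite{Saito}, the {\it exceptional} parameters, those where the rank
exceeds $\vol(A)$, were determined in \cite{MMW}. Okuyama \cite{Ok1} gave a
rank formula for $d=3$, and Berkesch \cite{Berkesch} computed the rank in
general from the ranking lattices. Logarithmic solutions were related to
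Stanley--Reisner rings in \cite{Stienstra} and \cite{BorisovHorja}, among other
places. For arbitrary parameters, Okuyama and Saito \cite{OS} reduced the
equations for the logarithmic coefficients to a finite system, and Okuyama
\cite{Ok2} identified the series solutions with the dual of a module of finite
length. Our Proposition \ref{prop:module} is a Stanley--Reisner form of that
description, and serves only as a tool. The closest numerical result is due to
Nagamine \cite{Nagamine}, who counts the leading logarithmic coefficients at
one exponent by an $h$-polynomial, under hypotheses that include a
Cohen--Macaulay condition and the Frobenius condition of Okuyama and Saito.

We first give a closed formula for $\dim\cS^k_{\beta,w}$ that holds for all
$A$, $w$ and $k$, and for all $\beta$ outside an explicit arrangement of
codimension four (Theorem \ref{thm:formula}). The arrangement is empty if
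$d\le3$. We also count the solutions of logarithmic degree $d-1$ for every
$\beta$ (Corollary \ref{cor:top}).

One would like to remove the arrangement. We prove that this is impossible.
Let the {\it combinatorial type} of $(A,w,\beta)$ comprise all the data in
Saito's formula and in ours, together with the oriented matroid of $A$. Then
$\dim\cS^k_{\beta,w}$ is a function of the combinatorial type if and only if
$k=0$ or $d\le3$. For non-exceptional parameters, it is such a function if and
only if $k=0$ or $k\ge d-2$ (Theorem \ref{thm:range}). In particular the rank
is not combinatorial in this sense for any $d\ge4$. This does not conflict with
\cite{Berkesch}, because the ranking lattices retain the linear position of the
faces.

Finally, the non-combinatorial part is as complicated as the interpolation
problem for fat points. Let $Q$ be any Artinian algebra defined by powers of
rational linear forms. There are systems with
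$\dim\cS^k_{\beta,w}=c_k+\dim Q_k$ for all $k$, and systems of rank
$\vol(A)+\dim Q$, in which neither Saito's data nor the constants $c_k$ depend
on the linear forms (Theorem \ref{thm:powers}).

\section{Series solutions and Stanley--Reisner rings}

In this section, we translate the problem into commutative algebra and define
the combinatorial type.

Let $A=\{a_1,\dots,a_n\}$ with $\Z A=\Z^d$, and let $\deg$ be the linear form
with $\deg a_j=1$ for all $j$. We also regard $A$ as a matrix, and put
$L=\{u\in\Z^n: Au=0\}$. The system $M_A(\beta)$ is given by the operators
$\partial^u-\partial^{u'}$ ($u,u'\in\N^n$, $Au=Au'$) and
$\sum_j a_{ij}x_j\partial_j-\beta_i$.

Fix a generic $w\in\R^n$ and put $\Delta=\Delta_w$. A {\it simplex} is a member
of $\Delta$, possibly empty, identified with its set of vertices. For each
maximal simplex $\tau$ there is a linear form $\varphi_\tau$ with
\begin{equation}\label{eq:regular}
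\varphi_\tau(a_j)=w_j\quad(j\in\tau),\qquad
\varphi_\tau(a_j)<w_j\quad(j\notin\tau).
\end{equation}
A {\it face} is a face of the cone $\R_{\ge0}A$. A simplex is {\it interior} if
it lies in no proper face. We write $A\cap\tau$ for $A\cap\conv(\tau)$.
The invariants used in \cite{Saito} are $\vol(\tau)=[\Z(A\cap\tau):\Z\tau]$ for
a simplex $\tau$, and
\[
E_\tau(\beta)=\{\lambda\in\C\tau/\Z(A\cap\tau):
\beta-\lambda\in\N A+\Z(A\cap\tau)\}
\]
for a simplex or a face $\tau$.

A series $\sum_{v\in v_0+L}g_v(\log x)x^v$ with polynomials $g_v$ is {\it in
the direction of $w$} if its support lies in a translate of a polyhedral cone
on which $w$ is positive away from $0$. The solutions of this form with all
$\deg g_v\le k$ span $\cS^k_{\beta,w}$. Since $M_A(\beta)$ is regular holonomic
\cite{Hotta}, the space $\bigcup_k\cS^k_{\beta,w}$ has dimension
$\rank M_A(\beta)$ \cite[Section 2.5]{SST}.

A {\it class} is a pair $c=(\sigma,\lambda)$, where $\sigma\in\Delta$ and
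$\lambda=\sum_{j\in\sigma}t_ja_j\in\C\sigma/\Z\sigma$, such that no $t_j$ is an
integer and $\beta-\lambda\in\Z^d$. Put
\[
\Sigma_c=\{\tau\in\Delta:\tau\supset\sigma,\ \beta-\lambda\in\N A+\Z\tau\},
\]
and let $f(c)$ be the number of maximal simplices containing $\sigma$.
For a maximal simplex $\tau$, there are exactly $[\Z^d:\Z\tau]$ classes with
$\sigma\subset\tau$. Hence
\begin{equation}\label{eq:vol}
\sum_c f(c)=\vol(A).
\end{equation}

\begin{lemma}\label{lem:carrier}
Let $F$ be the smallest face containing a simplex $\tau$. Then
$\N A+\Z\tau=\N A+\Z(A\cap F)$. Thus $\tau\in\Sigma_c$ if and only if
$\tau\supset\sigma$ and $\lambda$ represents an element of $E_F(\beta)$.
In particular, $\Sigma_c$ contains every interior simplex containing $\sigma$.
\end{lemma}

\begin{proof}
Let $a\in A\cap F$, and let $b$ be the sum of the vertices of $\tau$. Since $b$
is in the relative interior of $F$, we have $r(r'b-a)\in\N A$ for some positive
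integers $r,r'$. Then $-a=(r-1)a+r(r'b-a)-rr'b\in\N A+\Z\tau$.
\end{proof}

Let $\C[\Delta]$ be the quotient of $\C[s]=\C[s_1,\dots,s_n]$ by the monomials
$s^I=\prod_{j\in I}s_j$ with $I\notin\Delta$, and put $\m=(s_1,\dots,s_n)$.
Let $V$ be the space of linear forms on $\C^d$. The ring $R={\rm Sym}(V)$ acts
on $\C[s]$-modules through
$\varphi\mapsto\theta_\varphi=\sum_j\varphi(a_j)s_j$, and $\C[\Delta]$ is finite
over $R$. Define
\[
J_c=(s^\tau:\tau\in\Sigma_c)\subset\C[\Delta],\qquad \bar J_c=J_c/VJ_c .
\]
The normalization in the next proof is that of \cite{OS} and \cite{Ok2}.

\begin{proposition}\label{prop:module}
For every $k\ge0$ we have
$\dim\cS^k_{\beta,w}=\sum_c\dim\bar J_c/\m^{k+1}\bar J_c$.
In particular, $\rank M_A(\beta)=\sum_c\dim\bar J_c$.
\end{proposition}

\begin{proof}
Let $s_j$ act on $\C[X]=\C[X_1,\dots,X_n]$ as $\partial/\partial X_j$.
The Euler equations say that $Av=\beta$ whenever $g_v\ne0$, and that $Vg_v=0$.
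The other equations relate only exponents congruent modulo $L$. We may
therefore fix a coset $v_0+L$ with $Av_0=\beta$.

For $z\in\C$ choose units $\gamma_z\in\C[[t]]$ such that
$\gamma_{z-1}=(z+t)\gamma_z$ for $z\ne0$, and $\gamma_{-1}=\gamma_0$. Write
$g_v=\prod_j\gamma_{v_j}(s_j)\,G_v$, so that $\deg G_v=\deg g_v$. Put
$I(v)=\{j:v_j\notin\N\}$. Since
\[
\partial_j\bigl(x^vg(\log x)\bigr)=x^{v-e_j}\bigl((v_j+s_j)g\bigr)(\log x),
\]
the operator $\partial^u$ replaces $(v,G_v)$ by
$(v-u,\,s^{I(v-u)\setminus I(v)}G_v)$. The toric equations thus read
\[
s^{I(z)\setminus I(v)}G_v=s^{I(z)\setminus I(v')}G_{v'}
\qquad(v-z,\ v'-z\in\N^n).
\]
They all follow from the case where $z$ is the coordinatewise minimum of $v$
and $v'$, and then $I(z)=I(v)\cup I(v')$. These relations generate the syzygies
of the monomials $s^{I(v)}$. Let $J\subset\C[s]$ be the ideal generated by these
monomials. Then formal solutions correspond to $\C[s]$-homomorphisms
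$J/VJ\to\C[X]$, by $s^{I(v)}\mapsto G_v$.

We claim that the solution is in the direction of $w$ if and only if the
homomorphism factors through the image of $J$ in $\C[\Delta]$.
Suppose that it is in the direction of $w$, and let $I\supset I(v)$ with
$I\notin\Delta$. Write $\sum_{j\in I}a_j$ as a nonnegative combination of the
vertices of a maximal simplex. By (\ref{eq:regular}) this gives $u\in L$ with
$w\cdot u<0$ and $u_j\ge0$ for $j\notin I$. For large $r$ we have $G_{v+ru}=0$
and $I(v+ru)\subset I$, so $s^I$ is sent to $0$.
Conversely, suppose that $G_v=0$ unless $I(v)\in\Delta$. Then the support lies
in finitely many translates of the cones
$\{u\in\R L:u_j\ge0\ (j\notin\tau)\}$ with $\tau$ maximal, and hence in one
translate of their sum. By (\ref{eq:regular}), $w$ is positive on this sum away
from $0$. This proves the claim.

Put $\sigma=\{j:(v_0)_j\notin\Z\}$. If $\sigma\notin\Delta$, the image of $J$ is
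zero. Otherwise $c=(\sigma,\sum_{j\in\sigma}(v_0)_ja_j)$ is a class, and every
class arises from exactly one coset. A simplex contains some $I(v)$ exactly
when it belongs to $\Sigma_c$, so the image of $J$ is $J_c$. All $G_v$ have
degree at most $k$ if and only if $\m^{k+1}$ kills the homomorphism. Finally,
$\dim\Hom(M,\C[X])=\dim M$ for every graded module $M$ of finite length.
\end{proof}

If $J_c$ is Cohen--Macaulay, then it is free of rank $f(c)$ over $R$. By
(\ref{eq:vol}), $\beta$ is non-exceptional if this holds for all $c$.

The {\it coarse type} of $(A,w,\beta)$ consists of the following data, up to
isomorphism:
\begin{enumerate}
\item the complex $\Delta$ on $\{1,\dots,n\}$, and the index sets of
$A\cap\tau$ for all simplices and all faces $\tau$;
\item the numbers $\vol(\tau)$, and the sets $E_\tau(\beta)$ with the natural
maps $E_{\tau'}(\beta)\to E_\tau(\beta)$ for $\tau'\subset\tau$;
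\item the multiset of pairs $(\sigma,\Sigma_c)$, one for each class
$c=(\sigma,\lambda)$.
\end{enumerate}
The {\it combinatorial type} consists of the coarse type and the oriented
matroid of $A$, that is, the signs of its maximal minors.

\section{Dimension formula for series of bounded logarithmic degree}

In this section, we compute the polynomials
\[
P_c(t)=\sum_{k\ge0}\dim(\m^k\bar J_c/\m^{k+1}\bar J_c)\,t^k .
\]

Fix a class $c=(\sigma,\lambda)$. Put $\delta=d-|\sigma|$, let $\Lambda$ be the
link of $\sigma$ in $\Delta$, and put
\[
\Gamma=\{\tau\in\Lambda:\tau\cup\sigma\notin\Sigma_c\}.
\]
For a face $F\supset\sigma$, let $\Lambda_F$ consist of the members of $\Lambda$
lying in $F$. By Lemma \ref{lem:carrier}, $\Gamma$ is the union of the
$\Lambda_F$ with $\lambda\notin E_F(\beta)$. So $\Gamma$ is a subcomplex of the
boundary $\partial\Lambda$. We call it {\it void} if it has no members; this is
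different from $\Gamma=\{\emptyset\}$. Define $\C[\Lambda,\Gamma]$ by the exact
sequence
\begin{equation}\label{eq:ses}
0\longrightarrow\C[\Lambda,\Gamma]\longrightarrow\C[\Lambda]
\longrightarrow\C[\Gamma]\longrightarrow0 .
\end{equation}
Then $J_c=s^\sigma\C[s_j:j\in\sigma]\otimes\C[\Lambda,\Gamma]$. Let
$V_\sigma\subset V$ consist of the forms vanishing on $\sigma$. A complement of
$V_\sigma$ eliminates the variables $s_j$ with $j\in\sigma$, so
\[
\bar J_c\simeq\C[\Lambda,\Gamma]/V_\sigma\C[\Lambda,\Gamma],
\]
compatibly with the $\m$-adic filtrations. We grade $\bar J_c$ by the right-hand
side. We write $\Tor_i(M)$ for the Koszul homology of $M$ with respect to
$V_\sigma$, and $\overline M$ for $\Tor_0(M)$.

We use the following standard facts \cite[Chapter 5]{BH}. The complex $\Lambda$
is a $(\delta-1)$-sphere if $\sigma$ is interior, and a $(\delta-1)$-ball
otherwise. Hence $\C[\Lambda]$ is Cohen--Macaulay, and $\overline{\C[\Lambda]}$
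has Hilbert series
\[
h_\Lambda(t)=\sum_{\tau\in\Lambda}t^{|\tau|}(1-t)^{\delta-|\tau|}.
\]
For a sphere, $\overline{\C[\Lambda]}$ is Gorenstein with socle in degree
$\delta$. For a ball, $\C[\Lambda,\partial\Lambda]$ is the canonical module. It
is therefore Cohen--Macaulay, and multiplication gives perfect pairings
\begin{equation}\label{eq:pairing}
\overline{\C[\Lambda]}_j\times\overline{\C[\Lambda,\partial\Lambda]}_{\delta-j}
\longrightarrow\overline{\C[\Lambda,\partial\Lambda]}_\delta\simeq\C .
\end{equation}
By (\ref{eq:ses}) we also have
\begin{equation}\label{eq:tor}
\Tor_i(\C[\Lambda,\Gamma])\simeq\Tor_{i+1}(\C[\Gamma])\qquad(i\ge1).
\end{equation}

Put $\varepsilon(c)=1$ if $\Gamma=\partial\Lambda$ and $\Lambda$ has an interior
vertex, and $\varepsilon(c)=0$ otherwise.

\begin{lemma}\label{lem:degrees}
Suppose that $\Gamma$ is not void. Let $f_j$ be the number of members of
$\Lambda\setminus\Gamma$ with $j$ vertices, and let $\rho$ be the dimension of
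the span of the vertices of $\Gamma$ in $\C^d/\C\sigma$.
\begin{enumerate}
\item $\bar J_c$ is concentrated in degrees $1,\dots,\delta$. If
$\Gamma\ne\partial\Lambda$, then $(\bar J_c)_\delta=0$. If
$\Gamma=\partial\Lambda$, then the monomial of any maximal simplex of $\Lambda$
is a basis of $(\bar J_c)_\delta$.
\item $\dim(\bar J_c)_1=f_1$ and
$\dim(\bar J_c)_2=f_2-(\delta-1)f_1+\binom{\delta-\rho}{2}$.
\item $\m^\delta\bar J_c=0$ and $\dim\m^{\delta-1}\bar J_c=\varepsilon(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $s^u$ have support $\tau\in\Lambda\setminus\Gamma$ and $u_j\ge2$. Take
$\varphi\in V_\sigma$ equal to $1$ on $a_j$ and to $0$ on the rest of $\tau$.
The relation $\theta_\varphi s^{u-e_j}=0$ expresses $s^u$ by monomials of larger
support. Hence $\bar J_c$ is spanned by squarefree monomials.

Now let $\tau\in\Lambda\setminus\Gamma$ have $\delta-1$ vertices, and let
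$0\ne\varphi\in V_\sigma$ vanish on $\tau$. Then $\theta_\varphi s^\tau$ is a
combination, with nonzero coefficients, of the monomials of the one or two
maximal simplices containing $\tau$. The interior $\tau$ show that all these
monomials are nonzero multiples of one another in $\bar J_c$. If
$\Gamma\ne\partial\Lambda$, a boundary $\tau$ shows that they vanish. If
$\Gamma=\partial\Lambda$, they do not vanish, by (\ref{eq:pairing}).

2. The first formula is clear. The space $\C[\Lambda,\Gamma]_2$ has dimension
$f_1+f_2$. By (\ref{eq:tor}), the kernel of
$V_\sigma\otimes\C[\Lambda,\Gamma]_1\to\C[\Lambda,\Gamma]_2$ is isomorphic to
\[
\Tor_2(\C[\Gamma])_2=
\ker\bigl(\textstyle\bigwedge^2V_\sigma\to V_\sigma\otimes\C[\Gamma]_1\bigr).
\]
This is the second exterior power of the space of forms in $V_\sigma$ vanishing
on the vertices of $\Gamma$.

3. By 1, $\m^\delta\bar J_c=0$, and $\m^{\delta-1}\bar J_c$ is the part of
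$(\bar J_c)_\delta$ generated by the vertices outside $\Gamma$. The assertion
follows from 1 again.
\end{proof}

Let $\mu(c)$ be the number of minimal members of $\Sigma_c$. Let $Z_w$ be the
union of the sets $\Z^d+\C\tau$, where $\tau$ runs over the simplices that have
at most $d-4$ vertices and lie in a face of codimension two. This is a locally
finite arrangement of codimension at least four. It is empty when $d\le3$.

\begin{theorem}\label{thm:formula}
We have
\[
\sum_{k\ge0}(\dim\cS^k_{\beta,w})\,t^k=\frac1{1-t}\sum_cP_c(t),
\qquad P_c(0)=\mu(c).
\]
Moreover, $P_c$ is given as follows.
\begin{enumerate}
\item If $\Gamma$ is void, then $P_c(t)=h_\Lambda(t)$.
\item If $\Gamma=\Lambda_F$ for a face $F$ of codimension $e$, then
\[
P_c(t)=\frac{h_\Lambda(t)+(et-1)\,h_\Gamma(t)}{t},
\]
where $h_\Gamma(t)=\sum_{\tau\in\Gamma}t^{|\tau|}(1-t)^{\delta-e-|\tau|}$.
\item If neither 1 nor 2 applies and $\delta=2$, then
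$P_c(t)=\mu(c)+\bigl(f(c)-\mu(c)\bigr)t$.
\item If neither 1 nor 2 applies, $\delta=3$, and $\Gamma$ has $\pi$ connected
components, then
\[
P_c(t)=\mu(c)+\bigl(f(c)+\pi-1-\mu(c)-\varepsilon(c)\bigr)t+\varepsilon(c)\,t^2 .
\]
\end{enumerate}
If $\beta\notin Z_w$, then every class falls under one of these four cases.
\end{theorem}

\begin{proof}
The first identity is Proposition \ref{prop:module}. The minimal generators of
$J_c$ are the monomials of the minimal members of $\Sigma_c$, so
$P_c(0)=\mu(c)$.

In case 1, $\bar J_c=\overline{\C[\Lambda]}$ is generated in degree $0$.

In case 2, $\bar J_c$ is generated in degree $1$, by the vertices outside $F$.
Hence its Hilbert series is $tP_c(t)$. The complex $\Gamma$ is a link in the
triangulation of $F$, so it is Cohen--Macaulay. The $e$-dimensional space of
forms vanishing on $F$ acts on $\C[\Gamma]$ by zero, and a basis of a complement
in $V_\sigma$ is a regular sequence. Thus $\Tor_0(\C[\Gamma])$ and
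$\Tor_1(\C[\Gamma])$ have Hilbert series $h_\Gamma$ and $et\,h_\Gamma$. Now use
the exact sequence
\[
0\to\Tor_1(\C[\Gamma])\to\bar J_c\to\overline{\C[\Lambda]}
\to\overline{\C[\Gamma]}\to0 .
\]

If neither 1 nor 2 applies, then $\Gamma\supset\Lambda_F\cup\Lambda_{F'}$ for two
incomparable faces, so $\delta\ge\rho\ge2$. For $\delta=2$, Lemma
\ref{lem:degrees} gives $\dim\bar J_c=f_2=f(c)$. For $\delta=3$, put
$b=\dim(\bar J_c)_3$. This is $1$ if $\Gamma$ is the whole circle
$\partial\Lambda$, and $0$ otherwise, so $\Gamma$ has Euler characteristic
$\pi-b$. Hence $f_1-f_2+f_3=1-\pi+b$, and
\[
\dim\bar J_c=f_1+(f_2-2f_1)+b=f(c)+\pi-1 .
\]
Formulas 3 and 4 now follow from part 3 of Lemma \ref{lem:degrees}.

Finally let $\beta\notin Z_w$. Since $\beta\in\Z^d+\C\sigma$, either
$\delta\le3$ or $\sigma$ lies in no face of codimension two. In the latter case
at most one proper face contains $\sigma$, so 1 or 2 applies.
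\end{proof}

The constant term $\sum_c\mu(c)$ counts the pairs $(\tau,c)$ such that
$\Sigma_c$ contains $\tau$ but no smaller simplex. This is the number that Saito
evaluates by inclusion--exclusion in \cite[Section 4]{Saito}.
The top of the filtration can also be described for all parameters.

\begin{corollary}\label{cor:top}
Let $d\ge2$, and let $\iota$ be the number of interior vertices of $\Delta$.
Then $\dim\cS^{d-1}_{\beta,w}=\rank M_A(\beta)$, and
$\rank M_A(\beta)-\dim\cS^{d-2}_{\beta,w}$ equals
\begin{enumerate}
\item $\iota$, if $\beta\in\N A$;
\item $\min(1,\iota)$, if $\beta\in\Z^d$ and $0\notin E_F(\beta)$ for all proper
faces $F$;
\item the number of interior vertices $a_j$ with $\beta\in\Z^d+\C a_j$, if
$\beta\notin\Z^d$;
\item $0$ in all other cases.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply case 1 of Theorem \ref{thm:formula} and part 3 of Lemma
\ref{lem:degrees}. Only classes with $|\sigma|\le1$ can have
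$\m^{d-1}\bar J_c\ne0$. If $\beta\in\Z^d$, the only such class is
$(\emptyset,0)$. By (\ref{eq:pairing}), the coefficients of $t^d$ and $t^{d-1}$
in $h_\Delta$ are $0$ and $\iota$. This gives 1, 2 and 4. If $\beta\notin\Z^d$,
there is one such class for each vertex $a_j$ with $\beta\in\Z^d+\C a_j$. It
contributes $1$ if its link is a sphere, and $0$ otherwise. In all cases
$\m^d\bar J_c=0$.
\end{proof}

\section{Powers of linear forms}

In this section, we show how much the dimensions can vary within one coarse
type.

Let $(B,w_B,\beta)$ be a triple in dimension $d_0$, with triangulation
$\Delta_B$ and $\beta\in\Z B$. Let $q_1,\dots,q_\nu\in\Z B$ be interior points of
$\R_{\ge0}B$ of degrees $m_i\ge2$. Assume that for every face $F$ and every
$\lambda\in\Z B\cap\R F$,
\begin{equation}\label{eq:star}
\beta-\lambda\in\N B+\sum_i\N q_i+\Z(B\cap F)\ \Longrightarrow\
\beta-\lambda\in\N B+\Z(B\cap F).
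\end{equation}
Adjoin to the lattice $\Z B$ generators $p_{ij}$ ($1\le j\le m_i$) of degree one,
subject only to the relations $\sum_jp_{ij}=q_i$. Put $A=B\cup\{p_{ij}\}$.
In this section $R$ is the symmetric algebra of the linear forms on $\C B$.
It acts on
\[
T=\C[y_1,\dots,y_\nu]/(y_1^{m_1},\dots,y_\nu^{m_\nu})
\]
by $\varphi\mapsto-\sum_i\varphi(q_i)y_i$. Let $R_+$ be its homogeneous maximal
ideal.

\begin{lemma}\label{lem:join}
There is a generic $w$ such that the coarse type of $(A,w,\beta)$ depends only on
$(B,w_B,\beta)$ and the $m_i$. The classes of $A$ are those of $B$, the sets
$\Sigma_c$ have the same minimal members for $A$ and for $B$, and
$\bar J^A_c\simeq J^B_c\otimes_RT$. Also $\vol(A)=\vol(B)\dim T$.
\end{lemma}

\begin{proof}
Call $P\subset\{p_{ij}\}$ {\it small} if it omits some $p_{ij}$ for each $i$.
A small set is part of a basis of $\Z A/\Z B$. A linear form on $\R A$ is a form
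$\varphi$ on $\R B$ together with values $c_{ij}$ at the $p_{ij}$ such that
$\sum_jc_{ij}=\varphi(q_i)$. Since the $q_i$ are interior, the proper faces for
$A$ are spanned by the sets $F\cup P$, with $F$ a proper face for $B$ and $P$
small. Give all $p_{ij}$ one large weight. Then no simplex contains all of
$p_{i1},\dots,p_{im_i}$, and (\ref{eq:regular}) shows that the simplices are the
sets $\tau\cup P$ with $\tau\in\Delta_B$ and $P$ small.

For a simplex or proper face $\tau\cup P$, we have
$A\cap(\tau\cup P)=(B\cap\tau)\cup P$, and the lattice in its span is
$(\Z B\cap\R\tau)\oplus\Z P$. This identifies the volumes and the classes.
Suppose that an element of $\Z B$ is written as a member of
$\N A+\Z(B\cap\tau)+\Z P$. Then $p_{i1},\dots,p_{im_i}$ have equal coefficients,
and these are nonnegative because $P$ is small. By (\ref{eq:star}) and Lemma
\ref{lem:carrier}, $E_{\tau\cup P}(\beta)$ is identified with $E_\tau(\beta)$,
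and $\tau\cup P\in\Sigma^A_c$ if and only if $\tau\in\Sigma^B_c$.

Hence $J^A_c=J^B_c\otimes\bigotimes_i\C[s_{i1},\dots,s_{im_i}]/(\prod_js_{ij})$.
The forms with $\varphi=0$ identify $s_{i1},\dots,s_{im_i}$ with one variable
$y_i$. The remaining relations are $\theta_\varphi+\sum_i\varphi(q_i)y_i=0$.
\end{proof}

\begin{theorem}\label{thm:powers}
Let $\ell_1,\dots,\ell_\nu$ be rational linear forms that span the linear forms
in $z_1,\dots,z_l$, where $l\ge1$. Let $m_1,\dots,m_\nu\ge2$, and put
\[
Q=\C[z_1,\dots,z_l]/(\ell_1^{m_1},\dots,\ell_\nu^{m_\nu}).
\]
For every sufficiently large integer $D$ there exist
\begin{enumerate}
\item a triple with $\beta$ non-exceptional and
$\dim\cS^k_{\beta,w}=c_k+\dim Q_k$ for all $k\ge0$;
\item a triple with $\rank M_A(\beta)=\vol(A)+\dim Q$.
\end{enumerate}
Their coarse types and the constants $c_k$ depend only on $l$,
$m_1,\dots,m_\nu$ and $D$, and not on the forms $\ell_i$.
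\end{theorem}

\begin{proof}
1. Send both $y_i$ and $y_{\nu+i}$ to $\ell_i$. The kernel of
$\C[y_1,\dots,y_{2\nu}]\to\C[z]$ is generated by $r=2\nu-l$ integral linear
forms: the $y_i-y_{\nu+i}$, and $\nu-l$ forms in $y_{\nu+1},\dots,y_{2\nu}$.
Let $v_i\in\Z^r$ be the vector of coefficients of $y_i$ in these forms, and put
$m_{\nu+i}=D$. Since $|v_i|_1=1$ for $i\le\nu$, we have $1+|v_i|_1/3<m_i$ for all
$i$ when $D$ is large.

Use coordinates $(\deg;\xi_0,\dots,\xi_r)$, and put
\[
B=\{(1;\pm e_0)\}\cup\{(1;\pm e_a),\,(1;\pm3e_a):1\le a\le r\},
\qquad\beta=(-2;0).
\]
Then $\Z B$ consists of the integral vectors with even coordinate sum, and
$\conv(B)$ is a cross-polytope. Triangulate it by the simplices around the
diagonal $\kappa=\{(1;\pm e_0)\}$. Then make stellar subdivisions, in a fixed
order, at the points $(1;\pm e_a)$, which are the barycenters of the triangles
$\kappa\cup\{(1;\pm3e_a)\}$. The result $\Delta_B$ is regular, and $\kappa$ is its
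only interior simplex without an interior vertex.

Put $q_i=(m_i;\epsilon_i,v_i)$, with $\epsilon_i\in\{0,1\}$ chosen so that
$q_i\in\Z B$. These are interior points. Since $-\beta$ is interior, the premise
of (\ref{eq:star}) fails for every proper face. So Lemma \ref{lem:join} applies,
and each $\Sigma_c$ consists of the interior simplices containing $\sigma$.
Thus every $J_c^A$ is Cohen--Macaulay. It follows that $\beta$ is
non-exceptional, and that the coarse type determines the Hilbert series of each
$\bar J^A_c$.

If $\sigma\ne\emptyset$, then $\sigma\not\subset\kappa$, because $\kappa$ is part
of a basis of $\Z B$. Each member of $\Sigma_c$ then has an interior vertex, so
the minimal members all have the same size. Hence $P_c$ is a shift of the
Hilbert series, and it is determined by the coarse type.

Let $c=(\emptyset,0)$. Then $J_c^B$ is generated by the interior vertices and by
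$s^\kappa$. Its quotient by the former is $s^\kappa\C[s_j:j\in\kappa]$, which is
$R/(\xi_1,\dots,\xi_r)$ with its generator in degree $2$. Put
$\bar J=\bar J^A_c$, and let $\bar J'$ be the submodule generated by $\bar J_1$.
Tensoring with $T$ gives
\[
(\bar J/\bar J')_{k+2}\simeq\bigl(T/(\xi_1,\dots,\xi_r)T\bigr)_k=Q_k .
\]
Since $\m^{k+1}\bar J=\bar J'_{k+2}\oplus\bar J_{\ge k+3}$, we obtain
$\dim\bar J/\m^{k+1}\bar J=\dim\bar J_{\le k+1}+\dim Q_k$. This proves 1.

2. Repeating a generator of the ideal, we may assume $\nu\ge l+2$. Put
$m_0=\sum_{i\ge1}m_i$ and $\ell_0=-\sum_{i\ge1}m_i\ell_i/m_0$. Then
$\ell_0^{m_0}=0$ in $Q$. The linear relations among $\ell_0,\dots,\ell_\nu$ form a
space of dimension $d_0=\nu+1-l\ge3$. Choose a basis of integral vectors
beginning with $(m_0,\dots,m_\nu)$. After adding multiples of this vector, all
entries are positive. Let $q_0,\dots,q_\nu\in\Z^{d_0}$ be the columns of the
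matrix with these rows. Then $T/R_+T\simeq Q$.

Use coordinates $(\deg;\xi_1,\dots,\xi_r)$, where now $r=d_0-1$. In degree one,
let $B$ consist of the vertices of the prism
\[
\xi_1,\dots,\xi_r\ge0,\qquad\xi_1+\dots+\xi_{r-1}\le D,\qquad\xi_r\le D,
\]
and of the points $e_r$, $(D-1)e_r$, and $e_a$, $De_r+e_a$ for $a<r$.
Fix a regular triangulation, and put $\beta=(1;-1,\dots,-1,0)$. For large $D$ the
$q_i$ are interior.

The forms $\xi_a$ with $a<r$ are negative on $\beta$. The form
$D\deg-\sum_{a<r}\xi_a$ has value $D+r-1$ on $\beta$. It has values $0$, $D-1$,
$D$ on $B$, and values at least $2D-O(1)$ on the $q_i$. Hence, for large $D$, the
premise of (\ref{eq:star}) fails for every face in the lateral surface of the
prism. If $F$ is the top or the bottom, then $B\cap F$ generates
$\Z^{d_0}\cap\R F$, the set $B$ has a point at height one over $F$, and $\beta$
has nonnegative height. So the conclusion of (\ref{eq:star}) holds for these two
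faces. Thus Lemma \ref{lem:join} applies, and $\Sigma^B_c$ consists of the
simplices that contain $\sigma$ and are not in the triangulated lateral surface
$\Gamma_0$.

The complex $\Gamma_0$ is a manifold with boundary, homeomorphic to
$S^{d_0-3}\times[0,1]$. If $\sigma\ne\emptyset$, then $\Gamma$ is void or is
Cohen--Macaulay of codimension one in $\Lambda$. By (\ref{eq:ses}), $J^B_c$ is
then free over $R$, and $\dim\bar J^A_c=f(c)\dim T$, with $f(c)$ taken for $B$.

Let $\sigma=\emptyset$ and $J=J_c^B$. Hochster's formula
\cite[Theorem 5.3.8]{BH} gives
$H^i_\m(\C[\Gamma_0])=\widetilde H^{i-1}(\Gamma_0;\C)$ for $i<d_0-1$. By
(\ref{eq:ses}), $H^i_\m(J)$ is $0$ for $i<d_0-1$ and is $\C$ for $i=d_0-1$. By
local duality, $J$ has a free resolution $0\to F_1\to F_0\to J\to0$ over $R$, and
$\Ext^1_R(J,R)\simeq\C$. The kernel of $F_1\otimes T\to F_0\otimes T$ is
$\Hom_R(\Ext^1_R(J,R),T)$, which is the annihilator of $R_+$ in $T$. Since $T$
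is Gorenstein, it has dimension $\dim T/R_+T$. Hence
\begin{equation}\label{eq:jump}
\dim J\otimes_RT=f(c)\dim T+\dim T/R_+T .
\end{equation}
Summing over the classes and using (\ref{eq:vol}) proves 2.
\end{proof}

\begin{remark}\rm
For $k\ge\max m_i$, Emsalem and Iarrobino \cite{EI} identify $\dim Q_k$ with the
dimension of the space of forms of degree $k$ vanishing to order at least
$k-m_i+1$ at the point $\ell_i$, for each $i$. A general formula for
$\dim\cS^k_{\beta,w}$ would therefore compute linear systems with assigned
multiple points.
\end{remark}

\begin{example}\rm
For $\epsilon=0,1$, let
\[
A=\begin{pmatrix}
1&1&1&1&1&1&1&1\\
0&1&0&1&-1&2&0&1\\
0&0&1&-1&3&-3&0&\epsilon\\
0&0&0&0&0&0&1&-1
\end{pmatrix},\qquad
\beta=\begin{pmatrix}-2\\-1\\0\\0\end{pmatrix}.
\]
After a change of basis, this is the first construction with $r=1$ and the
single point $q=(2;\epsilon,\epsilon)$. The triangulation is unimodular, so $A$
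is normal and there is one class. The Hilbert series of $\bar J$ is
$(2t+3t^2+t^3)(1+t)$, and $T/\xi_1T=\C[y]/(y^2,\epsilon y)$. The dimensions of
$\cS^0_{\beta,w},\dots,\cS^3_{\beta,w}$ are $3,8,11,12$ for $\epsilon=0$, and
$3,7,11,12$ for $\epsilon=1$. The coarse types are equal.
\end{example}

\begin{example}\rm
For $\epsilon=0,1$, let
\[
A=\begin{pmatrix}
1&1&1&1&1&1&1&1\\
-2&-1&1&2&0&0&0&\epsilon\\
0&0&0&0&1&-1&0&0\\
0&0&0&0&0&0&1&-1
\end{pmatrix},\qquad
\beta=\begin{pmatrix}1\\0\\0\\0\end{pmatrix}.
\]
Here $B=\{(1;\pm1),(1;\pm2)\}$ is the curve of Sturmfels and Takayama \cite{ST},
triangulated by one segment, and $q_1=(2;0)$, $q_2=(2;\epsilon)$. We have
$\beta\notin\N B+\N q_1+\N q_2$, while $\beta\in\N B+\Z b$ for both vertices
$b$. So (\ref{eq:star}) holds, the class $(\emptyset,0)$ has $J=R_+$, and
(\ref{eq:jump}) applies. The other three classes give free modules.
The two systems have the same coarse type and volume $16$. The rank is $18$ for
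$\epsilon=0$, and $17$ for $\epsilon=1$.
\end{example}

\section{Range of combinatorial formulas}

In the last two examples the oriented matroid changes with $\epsilon$. In this
section, we show that knowing the oriented matroid does not help, even in the
smallest possible dimensions.

\begin{lemma}\label{lem:K}
Suppose that $d\ge4$, that $-\beta$ is an interior lattice point of
$\R_{\ge0}A$, and that $\Delta$ has an interior vertex. Let $K$ be the space of
functions on the vertices of $\Delta$ that agree with a linear form on the star
of each interior vertex. Then $\beta$ is non-exceptional, and
$\dim\cS^{d-3}_{\beta,w}-\dim K$ depends only on the coarse type.
\end{lemma}

\begin{proof}
Each $\Sigma_c$ consists of the interior simplices containing $\sigma$, so
$\dim\bar J_c=f(c)$. If $\sigma\ne\emptyset$, then $d-2\ge\delta-1$, and
$\dim\m^{d-2}\bar J_c$ is given by case 1 of Theorem \ref{thm:formula} or by
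Lemma \ref{lem:degrees}.

Let $c=(\emptyset,0)$. Then $\m^{d-2}\bar J_c=W\oplus(\bar J_c)_d$, where
$W\subset(\bar J_c)_{d-1}$ is spanned by the multiples of the interior vertices.
Identify a function $f$ on the vertices with $\sum_jf(a_j)s_j$.
For an interior vertex $a_j$, the ring $\overline{\C[{\rm star}(a_j)]}$ is
Gorenstein with socle in degree $d-1$. By Lemma \ref{lem:degrees},
multiplication by $s_j$ maps this socle isomorphically onto $(\bar J_c)_d$.
So $f$ is orthogonal to the multiples of $s_j$ under (\ref{eq:pairing}) if and
only if $f$ is zero in this ring, that is, linear on the star. Thus
$W^\perp=K/V$, and $\dim W$ is the number of vertices minus $\dim K$.
\end{proof}

The next lemma moves a vertex slightly without changing any lattice invariant of
a simplex. We allow rational vectors of degree one, and always use the lattice
that they generate.

\begin{lemma}\label{lem:shear}
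Let $\Delta$ be a regular triangulation of $A_0\subset\Q^d$. Let $p\in A_0$ be a
vertex of $\Delta$, let $o\in A_0$ not be a vertex, and put
$A_1=A_0\setminus\{p,o\}$. Let $v\in\Z A_1$ have degree $0$. Assume that
\begin{enumerate}
\item $A_1$ spans $\Q^d$, and neither $p$ nor $o$ lies on a hyperplane spanned by
other points of $A_0$;
\item for each maximal simplex $\tau\ni p$, the span of $\tau\setminus p$
contains $v$ and all points of $A_0\cap\tau$ other than $p$.
\end{enumerate}
Then there is an integer $r>0$ with the following property for all large primes
$D$. Obtain $A$ from $A_0$ by replacing $o$ with $o+v/D$, and obtain $A'$ from $A$
by replacing $p$ with $p+rv/D$. Then $A$ and $A'$ have the oriented matroid of
$A_0$ and the regular triangulation $\Delta$, and $\Z A=\Z A'$. For each maximal
simplex $\tau$, the linear map $\Phi_\tau$ taking its vertices in $A$ to its
vertices in $A'$ is an automorphism of $\Z A$ that takes $A\cap\tau$ to
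$A'\cap\tau$.
\end{lemma}

\begin{proof}
By 1, no circuit with at most $d$ elements contains $p$ or $o$. So vanishing
minors remain zero. The other minors keep their signs for large $D$, and the
inequalities (\ref{eq:regular}) persist.

Put $e=[\Z A_0:\Z A_1]$, and let $D>e$. Both $\Z A$ and $\Z A'$ contain $v$ and
$e(o+v/D)-eo$, hence $v/D$. So both equal $\Z A_0+\Z v/D$.
If $p\notin\tau$, then $\Phi_\tau$ is the identity. Otherwise
$\Phi_\tau(\xi)=\xi+rp^*_\tau(\xi)v/D$, where $p^*_\tau(\xi)$ is the coefficient
of $p$ in the basis $\tau$. By 2, $p^*_\tau$ vanishes on $v$ and on the points of
$A\cap\tau$ other than $p$. It suffices to choose $r$ such that every $rp^*_\tau$
is integral on $\Z A_0$.
\end{proof}

The maps $\Phi_\tau$ agree on common simplices. They preserve $\vol(\tau)$, and
they identify the groups $(\Z A\cap\Q\tau)/\Z(A\cap\tau)$ for $A$ and $A'$,
compatibly with inclusions of simplices. For $\beta\in\Z A$, these groups
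contain the sets $E_\tau(\beta)$, and the $\Phi_\tau$ also give a bijection of
classes preserving $\sigma$. To prove that the combinatorial types agree, it
remains by Lemma \ref{lem:carrier} to compare the sets $E_F(\beta)$ for proper
faces $F$.

Both constructions below start from one polytope. In $\Q^4$, with
$\deg=\xi_1+\dots+\xi_4$, let $P$ be the convex hull of $e_1,e_2,e_3$ and
\[
b_1=\tfrac12(1,0,0,1),\qquad b_2=\tfrac12(0,1,0,1),\qquad b_3=\tfrac18(1,1,2,4).
\]
Its facets and their inequalities are
\[
\begin{array}{llll}
e_1e_2e_3: & \xi_4\ge0, & b_1b_2b_3: & \xi_1+\xi_2+\xi_3\ge\xi_4,\\
e_1e_3b_1: & \xi_2\ge0, & e_3b_1b_3: & \xi_1+3\xi_2\ge\xi_4,\\
e_2e_3b_2: & \xi_1\ge0, & e_3b_2b_3: & 3\xi_1+\xi_2\ge\xi_4,\\
e_1e_2b_2b_1: & \xi_3\ge0.
\end{array}
\]
Let $H$ be the span of $b_1,b_2,b_3$, and let $b$ be their barycenter. The vector
$v=e_1-e_2$ lies in $H$. For a point $p\notin H$ near $b$, let $\Pi_i$ be the span
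of $e_i,b_i,p$. Then $\Pi_1\cap\Pi_2$ is spanned by $e_4$ and $p$. Also
$e_3,b_3,e_4$ span the hyperplane $\xi_1=\xi_2$. Hence
\begin{equation}\label{eq:eta}
\eta(p):=\dim(\Pi_1\cap\Pi_2\cap\Pi_3)-1=
\begin{cases}1&\text{if }\xi_1(p)=\xi_2(p),\\0&\text{otherwise.}\end{cases}
\end{equation}
The hyperplane $\xi_1=\xi_2$ passes through $b$, but it contains only two
vertices of $P$. This is why the oriented matroid will not detect $\eta$.

Fix a regular triangulation of $P$ on its six vertices. To {\it place} a new point
is to cone it over the boundary simplices visible from it. This preserves
regularity \cite[Section 4.3]{DRS}.

\begin{proposition}\label{prop:nonexc}
For each $k\ge1$ there are two triples in dimension $d=k+3$, with
non-exceptional parameters and the same combinatorial type, whose spaces
$\cS^k_{\beta,w}$ have different dimensions.
\end{proposition}

\begin{proof}
Below, each $\epsilon$ is a positive rational number, sufficiently small given
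the earlier choices. Place in turn the following points of $H$:
\[
u_{13}=b_1+\epsilon(e_3-e_2),\qquad u_{23}=b_2+\epsilon(e_3-e_1),
\]
\[
u_{12}=\tfrac13(b_1+2b_2)+\epsilon(e_1-e_3).
\]
They see exactly the facets in the second, third and fourth rows of the table,
respectively. Next place the three points
$u'_{ij}=u_{ij}+\epsilon(u_{ij}-b)\in H$. The point $u'_{ij}$ sees exactly the
facets through $u_{ij}$ that are not in $H$. Now each $u_{ij}$ is in the relative
interior of the facet in $H$. The edges $e_ib_i$ are still on the boundary, since
no step sees both facets at such an edge.

Finally place a rational point $p$ near $b$ that sees only the facet in $H$ and
satisfies $\xi_1(p)=\xi_2(p)$. The only earlier points on this hyperplane are
$e_3$ and $b_3$. So we can choose $p$ off all hyperplanes spanned by earlier
points. The interior vertices of the triangulation are $u_{12},u_{13},u_{23}$, and
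the star of $u_{ij}$ has the vertices
\[
u_{ij},\ u'_{ij},\ e_i,\ b_i,\ e_j,\ b_j,\ p .
\]

Replace $p$ by vectors $p_1,\dots,p_k\in\Q^4\oplus\Q^{k-1}$ of degree one, with
sum $kp$, any $k-1$ of which form a basis modulo $\Q^4$. Give each of them the
weight of $p$. (This is an iterated one-point suspension.) By
(\ref{eq:regular}), an old maximal simplex $\tau\ni p$ becomes
$(\tau\setminus p)\cup\{p_1,\dots,p_k\}$. An old maximal simplex $\tau\not\ni p$
gives the $k$ simplices formed by $\tau$ and all but one of the $p_j$. The
interior vertices are still the $u_{ij}$, and each of their stars contains all
the $p_j$.

An element of the space $K$ of Lemma \ref{lem:K} is therefore a triple of linear
forms $\varphi_{12},\varphi_{13},\varphi_{23}$ on $\C^d$ that agree on all $p_j$,
and such that the two forms with index $i$ agree on $e_i$ and $b_i$. A form
vanishing on all $p_j$ is the same as a form on $\C^4$ vanishing on $p$. So the
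differences are three forms on $\C^4$ with sum zero, vanishing on
$\Pi_1,\Pi_2,\Pi_3$ respectively. This gives $\dim K=d+\eta(p)$.

Add a generic rational point $o$ inside a maximal simplex $\tau_0\not\ni p_1$,
and apply Lemma \ref{lem:shear} to $p_1$, $o$ and $v$. Condition 1 follows from
the choices of $p$ and $o$. Condition 2 holds because $\tau\setminus p_1$ spans a
space containing $H$ for every maximal $\tau\ni p_1$. Let $-\beta$ be the sum of
the vertices of $\tau_0$. Then $E_F(\beta)=\emptyset$ for all proper faces of both
configurations, so their combinatorial types agree. By (\ref{eq:eta}), $\eta=1$
for $A$ and $\eta=0$ for $A'$. Lemma \ref{lem:K} finishes the proof.
\end{proof}

The linear system (\ref{eq:redraw}) in the next proof describes the parallel
redrawings of a graph. Its dependence on coordinates is familiar from the
Minkowski decomposability of polytopes \cite{Smilansky}. McConnell
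\cite{McConnell} found a similar dependence for Betti numbers of toric varieties.

\begin{proposition}\label{prop:rank}
There are two triples in dimension $4$ with the same combinatorial type and
different holonomic ranks.
\end{proposition}

\begin{proof}
Place on $P$ a rational point $p$ near $b$ that sees only $b_1b_2b_3$, satisfies
$\xi_1(p)=\xi_2(p)$, and lies on no hyperplane spanned by vertices of $P$. Let
$\mathcal E$ be the set of the five edges
\[
b_1b_2,\quad b_1b_3,\quad b_2b_3,\quad e_3b_1,\quad e_3b_2 .
\]
For $E\in\mathcal E$ let $v_E$ be the sum of its two endpoints. Choose rational
points $\beta$, $o$, and $r_E,r'_E,r''_E$ ($E\in\mathcal E$) of degree one in the
interior of $P$, generic subject to
\[
r_E+r'_E+r''_E=\beta+v_E .
\]
Thus $\beta,o,r_E,r'_E$ vary freely in small open sets. Let $A_0$ consist of the
seven vertices, $o$, and the points $r_E,r'_E,r''_E$. Only the seven vertices are
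used in $\Delta$.

Let $F$ be a proper face. We claim that if a sum of points of $A_0\setminus F$,
with repetitions allowed, is congruent to $\beta$ modulo $\C F$, then it is the sum
$r_E+r'_E+r''_E$ for some $E\subset F$. A supporting form of $F$ bounds the number
of summands. So there are finitely many candidates, and by genericity the
congruence holds identically in the free parameters. The space $\C F$ does not
contain all vectors of degree $0$, so the coefficient of each parameter vanishes.
Hence $o$ does not occur, and exactly one triple $r_E,r'_E,r''_E$ occurs, once.
Then $v_E$ plus the remaining vertices lies in $F$. So $E\subset F$ and no vertex
remains. This proves the claim.

Apply Lemma \ref{lem:shear} to $p$, $o$ and $v$. The claim persists for $A$ and
$A'$ when $D$ is large, because it excludes finitely many closed conditions.
So for both configurations, $E_F(\beta)=\{0\}$ if $F$ contains an edge of
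$\mathcal E$, and $E_F(\beta)=\emptyset$ otherwise. The proper faces containing
$p$ are spanned by simplices of $\Delta$, so the maps $\Phi_\tau$ respect this
description. Hence the combinatorial types agree.

Classes with $\sigma\ne\emptyset$ have $\delta\le3$. By Theorem
\ref{thm:formula}, they contribute equally to the two ranks. For
$c=(\emptyset,0)$, the complex $\Gamma$ consists of the triangle $e_1e_2e_3$ and
the three paths $e_i,b_i,p$. Its vertices span $\C^4$. By Lemma
\ref{lem:degrees}, only $(\bar J_c)_3$ can change its dimension. Consider the
Koszul complex of $J_c$ in degree $3$. Its Euler characteristic depends only on
$\Sigma_c$. We have $\Tor_3(J_c)_3=0$, and
$\Tor_2(J_c)_3=\Tor_3(\C[\Gamma])_3=0$ because the vertices of $\Gamma$ span. By
(\ref{eq:tor}), the number
\[
\dim(\bar J_c)_3-\dim\Tor_2(\C[\Gamma])_3
\]
is the same for $A$ and $A'$.

Identify $\bigwedge^iV$ with $\bigwedge^{4-i}\C^4$. Then $\Tor_2(\C[\Gamma])_3$ is
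the homology of
\[
\C^4\longrightarrow{\textstyle\bigwedge^2}\C^4\otimes\C[\Gamma]_1
\longrightarrow{\textstyle\bigwedge^3}\C^4\otimes\C[\Gamma]_2,
\]
where both maps are multiplication by $\sum_aa\otimes s_a$, summed over the
vertices $a$ of $\Gamma$. The coefficients of the $s_a^2$ show that a cycle has
the form $\sum_a(a\wedge\zeta_a)\otimes s_a$ with $\zeta_a\in\C^4/\C a$. The other
coefficients give
\begin{equation}\label{eq:redraw}
\zeta_a\equiv\zeta_{a'}\pmod{\C a+\C a'}\qquad\text{for each edge $aa'$ of }\Gamma.
\end{equation}
The boundaries are the constant families. By (\ref{eq:redraw}),
$\zeta_{e_1},\zeta_{e_2},\zeta_{e_3}$ agree in their common coordinates. So they
come from a unique vector of $\C^4$, which we subtract. The remaining conditions
say that $\zeta_p\in\Pi_i/\C p$ for each $i$, and they determine the $\zeta_{b_i}$
from $\zeta_p$. Thus $\dim\Tor_2(\C[\Gamma])_3=\eta(p)$. By (\ref{eq:eta}),
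$\rank M_A(\beta)=\rank M_{A'}(\beta)+1$.
\end{proof}

\begin{theorem}\label{thm:range}
Fix $d\ge1$ and $k\ge0$, and consider triples $(A,w,\beta)$ in dimension $d$.
\begin{enumerate}
\item $\dim\cS^k_{\beta,w}$ is a function of the combinatorial type if and only if
$k=0$ or $d\le3$.
\item On triples with non-exceptional $\beta$, it is a function of the
combinatorial type if and only if $k=0$ or $k\ge d-2$.
\item $\rank M_A(\beta)$ is a function of the combinatorial type if and only if
$d\le3$.
\end{enumerate}
In all the affirmative cases the coarse type suffices, and the function is given by
Theorem \ref{thm:formula} and Corollary \ref{cor:top}.
\end{theorem}

\begin{proof}
The affirmative cases follow from these two results and (\ref{eq:vol}).

For the others, replace $(A,\beta)$ by the pyramid $(A\oplus(1),(\beta,\gamma))$
with $\gamma\in\C$. This multiplies each solution by $x_{n+1}^\gamma$. So it
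preserves the rank, the volume and every $\dim\cS^k_{\beta,w}$, and it raises $d$
by one. The new combinatorial type depends only on the old one and on $\gamma$.
Thus Proposition \ref{prop:nonexc} gives non-exceptional counterexamples for all
$1\le k\le d-3$, and Proposition \ref{prop:rank} gives pairs with different ranks
for all $d\ge4$. By Corollary \ref{cor:top}, the latter pairs also have different
$\dim\cS^k_{\beta,w}$ for every $k\ge d-2$.
\end{proof}

\begin{remark}\rm
The $d-4$ new parameters of an iterated pyramid over a four-dimensional
counterexample are arbitrary. So for every $d\ge4$ and $k\ge1$ the failure occurs
along a whole affine subspace of codimension four. The codimension of $Z_w$ in
Theorem \ref{thm:formula} is therefore optimal.
\end{remark}

\end{document}
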